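\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[The Hickman--Wright square function estimate]
{A one-page proof of the Hickman--Wright square function estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hickman and Wright proved an $L^{2m}$ square function estimate, with the sharp
constant $(m!)^{1/2m}$, for the moment curve over a non-archimedean local field.
We give a short, self-contained proof, in which their analysis of sublevel sets
is replaced by a comparison of two elementary symmetric functions. The same proof
gives the estimate on smaller balls, of a radius that is best possible in general.
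\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field with ring of integers $\fo$,
uniformiser $\pi$ and residue field of order $q$, normalised by $|\pi|=q^{-1}$.
Give $\fo$ Haar measure $1$. Let $\psi$ be an additive character of $K$ that is
trivial on $\fo$ but not on $\pi^{-1}\fo$. Fix an integer $\alpha\ge1$, and let
$\cI$ be the partition of $\fo$ into balls of radius $q^{-\alpha}$, that is, into
residue classes modulo $\pi^\alpha$. For $f\in L^1(\fo)$ and $x\in K^n$ put
\begin{gather*}
E_If(x)=\int_I\psi(x_1t+x_2t^2+\dots+x_nt^n)f(t)\,dt,\\
Ef=\sum_{I\in\cI}E_If,\qquad
Sf=\Big(\sum_{I\in\cI}|E_If|^2\Big)^{1/2}.
\end{gather*}
A ball of radius $q^N$ in $K^n$ is a coset of $\pi^{-N}\fo^n$.

\begin{theorem}\label{main}
Let $1\le m\le n$. Suppose that $m!\neq0$ in $K$, and write $|m!|=q^{-\nu}$.
Let $B\subset K^n$ be a ball of radius $q^N$, where $N$ is an integer with
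$N>m(\alpha-1)+\nu$. Then for every $f\in L^1(\fo)$,
\[
\|Sf\|_{L^{2m}(B)}\le\|Ef\|_{L^{2m}(B)}\le(m!)^{1/2m}\,\|Sf\|_{L^{2m}(B)}.
\]
\end{theorem}

The main theorem of Hickman and Wright \cite[Theorem 1.1]{HW} is the upper bound
in the case where $N=n\alpha$ and the residue characteristic exceeds $n$, so that
$\nu=0$.

\subsection*{Previous work}
The real analogue goes back to Fefferman \cite{F} for $n=2$; see \cite{GGPRY} for
general $n$ and \cite{HW} for the history. Biggs, Brandes and Hughes \cite{BBH}
treated plane curves over local fields.

The difficulty is to show that two tuples with nearly equal power sums visit each
$I\in\cI$ \emph{the same number of times} \cite[Proposition 1.2]{HW}. For this,
Hickman and Wright use the Phong--Stein--Sturm sublevel set decomposition, a
totally ramified extension of degree $n!$, a covering argument, and a count of
root clusters at two scales. Hughes \cite{H} gave a much simpler argument, which
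shows only that the two tuples visit the same balls. For $m=n$ it yields the
constant $n^{1/2}$ in place of $(n!)^{1/2n}$. He also showed that the latter
constant is sharp.

By Newton's identities, the difficulty is a question about continuity of roots of
polynomials. In that form (Lemma~\ref{roots} below) the answer is known in other
contexts. Brink \cite[\S4]{B} proved best possible results over algebraically
closed valued fields, in a paper based on Newton polygons; see also Ershov
\cite{E}. Recently Mili\'cevi\'c, Robinson and Shupe \cite[Lemma 3.2]{MRS} proved
a version for integers modulo prime powers, starting from unique factorisation of
polynomials over $\F_p$. We use none of these results.

\subsection*{What is new}
The contribution is the proof. To count the entries of two tuples in a ball, we
sort them by distance from its centre and compare just two elementary symmetric
functions. The starting point is the classical observation behind Newton
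polygons, that a symmetric function with one dominant monomial has the size of
that monomial. Beyond this, the count needs no polygon, factorisation, induction
on scales, field extension or property of the residue field. It uses only the
ultrametric inequality.

With no extra work, the proof also improves the statement in \cite{HW}. It lowers
the radius from $q^{n\alpha}$ to $q^{m(\alpha-1)+1}$, allows small residue
characteristic at the cost of a factor $q^\nu$ in the radius, and gives the
reverse inequality with constant $1$.

The other two ingredients are standard, and both appear in \cite{HW,H}. They are
Newton's identities and the C\'ordoba--Fefferman expansion of an even power (see
\cite{P}). Section~\ref{proof} contains the entire proof.

\section{The proof}\label{proof}

For $s\in\fo^m$ let $p_j(s)=s_1^j+\dots+s_m^j$, and let $e_j(s)$ be the $j$th
elementary symmetric function, so that
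$\prod_i(X+s_i)=\sum_{j=0}^m e_j(s)X^{m-j}$. Empty products equal $1$. Recall
that $|a+b|=|a|$ whenever $|b|<|a|$.

\begin{lemma}\label{roots}
Let $0<\delta<1$, and let $s,t\in\fo^m$ satisfy $|e_j(s)-e_j(t)|\le\delta^m$ for
all $j$. Then, after reordering $t$, we have $|s_i-t_i|\le\delta$ for all $i$.
\end{lemma}

\begin{proof}
The balls $\{z:|z-c|\le\delta\}$ with $c\in\fo$ partition $\fo$, so it suffices to
show that each contains as many entries of $s$ as of $t$. The hypothesis says that
$\prod_i(X+s_i)\equiv\prod_i(X+t_i)$ modulo the ideal $\{z:|z|\le\delta^m\}$.
This is preserved by $X\mapsto X-c$, so we may assume $c=0$.

Sort both tuples by decreasing absolute value. Suppose that exactly $k$ entries of
$s$ and $l$ entries of $t$ have absolute value greater than $\delta$. Then
$|s_1\cdots s_k|>\delta^m$. Every other monomial of $e_k(s)$ is strictly smaller
than $s_1\cdots s_k$, since it trades factors of size $>\delta$ for factors of
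size $\le\delta$. Hence
\begin{equation}\label{k}
|s_1\cdots s_k|=|e_k(s)|=|e_k(t)|\le|t_1\cdots t_k|,
\end{equation}
where the last step holds because $t$ is sorted. By symmetry,
\begin{equation}\label{l}
|t_1\cdots t_l|\le|s_1\cdots s_l|.
\end{equation}
If $k<l$, then $|s_i|\le\delta<|t_i|$ for $k<i\le l$. Multiplying \eqref{k}, whose
sides are non-zero, by these inequalities contradicts \eqref{l}. The case $l<k$ is
symmetric, so $k=l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\bI=(I_1,\dots,I_m)\in\cI^m$ put $F_\bI=E_{I_1}f\cdots E_{I_m}f$. Then
\[
(Ef)^m=\sum_\bI F_\bI,\qquad (Sf)^{2m}=\sum_\bI|F_\bI|^2.
\]
Identify $\bI$ with $I_1\times\dots\times I_m$. By Fubini's theorem,
\[
\int_BF_\bI\overline{F_\bJ}
=\int_\bI\int_\bJ\prod_{i=1}^mf(s_i)\overline{f(t_i)}
\int_B\psi\Big(\sum_{j=1}^nx_j\big(p_j(s)-p_j(t)\big)\Big)\,dx\,dt\,ds.
\]
Suppose that this is non-zero. A character that is non-trivial on $\pi^{-N}\fo^n$
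has integral zero over the coset $B$. So there are $s\in\bI$ and $t\in\bJ$ with
\[
p_j(s)\equiv p_j(t)\pmod{\pi^N}\qquad(1\le j\le m).
\]
Newton's identities $je_j=\sum_{i=1}^j(-1)^{i-1}e_{j-i}p_i$ show that $j!\,e_j$ is
a polynomial in $p_1,\dots,p_j$ with integer coefficients. Therefore
$m!\,e_j(s)\equiv m!\,e_j(t)\pmod{\pi^N}$ for $j\le m$, and Lemma~\ref{roots}
applies with
\[
\delta=q^{-(N-\nu)/m}<q^{-(\alpha-1)}.
\]
Non-zero absolute values are integer powers of $q$. So, after reordering $t$, we
have $|s_i-t_i|\le q^{-\alpha}$ for all $i$.

Thus $\int_BF_\bI\overline{F_\bJ}=0$ unless $\bJ$ is a rearrangement of $\bI$, in
which case $F_\bJ=F_\bI$. Writing $r(\bI)$ for the number of distinct
rearrangements of $\bI$, we obtain
\begin{equation}\label{identity}
\int_B|Ef|^{2m}=\sum_{\bI\in\cI^m}r(\bI)\int_B|F_\bI|^2.
\end{equation}
Since $1\le r(\bI)\le m!$, the theorem follows.
\end{proof}

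\section{Sharpness}

This section is not needed for the proof. Let $N\ge0$, $B=\pi^{-N}\fo^n$ and
$L=\max(N,\alpha)$. Given a set $A\subset\fo$ with at most one point in each
$I\in\cI$, let $f$ be $q^L$ times the indicator function of $A+\pi^L\fo$. For
$x\in B$ we then have
\[
Ef(x)=\sum_{a\in A}\psi(x_1a+\dots+x_na^n),\qquad Sf(x)^2=\#A.
\]

\subsection*{The constant}
This example is due to Hughes \cite[Theorem 2]{H}. Take $N$ as in
Theorem~\ref{main}, and let $A$ meet every $I\in\cI$. Then $|F_\bI|=1$ on $B$ for
all $\bI$. By \eqref{identity}, the ratio $\int_B|Ef|^{2m}\big/\int_B(Sf)^{2m}$ is
the average of $r(\bI)$ over $\cI^m$. As $\alpha\to\infty$, the proportion of
tuples $\bI$ with distinct entries tends to $1$, so the ratio tends to $m!$.

\subsection*{The radius}
Let $K=\F_q((\pi))$ have characteristic greater than $m$, with $q>m!$. Then
$\nu=0$. We show that for every $\alpha\ge1$ the upper bound fails at the first
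excluded value, $N=m(\alpha-1)$.

Take $A=\pi^{\alpha-1}\F_q$. Then $(Ef)^m$ is a sum of $q^m$ characters of $B$,
one for each $s\in A^m$. The character attached to $s$ is determined by
$p_1(s),\dots,p_n(s)$ modulo $\pi^N$. Now $p_j(s)$ lies in
$\pi^{j(\alpha-1)}\F_q$, so it takes at most $q$ values, and it vanishes modulo
$\pi^N$ when $j\ge m$. Hence at most $q^{m-1}$ distinct characters occur. By
orthogonality and the Cauchy--Schwarz inequality, the mean of $|Ef|^{2m}$ over $B$
is at least
\[
q^{2m}/q^{m-1}=q^{m+1}>m!\,q^m,
\]
whereas $(Sf)^{2m}=q^m$ on $B$.

\end{document}
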